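\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\pitchfork}

\title[Subnormal subgroups and products]{Subnormal subgroups not presentable by products: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick and L\"oh showed, for six classes of groups, that no infinite subnormal subgroup is presentable by a product. We give a short proof of this theorem. Five of the classes are treated by conjugating one contracting sequence down a subnormal series, and the sixth by Borel density. For mapping class groups and for $\Out(F_n)$ the sequence consists of the powers of one explicit twist, so that neither hyperbolic complexes nor pseudo-Anosov or fully irreducible elements are needed.
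\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The question of which manifolds are dominated by products led Kotschick and L\"oh~\cite{KL1} to the following notion.

\begin{defn}[\cite{KL1}]
An infinite group is \emph{presentable by a product} if it has two infinite subgroups that commute with each other and together generate a subgroup of finite index.
\end{defn}

Their paper~\cite{KL2} develops a range of obstructions to this property, and culminates in the next theorem.

\begin{thm}[{\cite[Theorem~10.1]{KL2}}]\label{t:main}
Suppose that the finitely generated group $\Gamma$ is
\begin{itemize}
\item[\normalfont(H)] hyperbolic and not virtually cyclic, or
\item[\normalfont(N-P)] the fundamental group of a closed non-positively curved Riemannian manifold of rank one and dimension at least $2$, or
\item[\normalfont(LAT)] an irreducible lattice in a connected semisimple Lie group with finite centre and rank at least $2$, or
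\item[\normalfont(MCG)] the mapping class group of a closed oriented surface of positive genus, or
\item[\normalfont(OUT)] $\Out(F_n)$ for some $n\geq2$, or
\item[\normalfont(END)] a group with infinitely many ends.
\end{itemize}
Then an infinite subnormal subgroup of $\Gamma$ is never presentable by a product.
\end{thm}

The original proof uses the Margulis normal subgroup theorem for (LAT). In the other cases it combines non-vanishing theorems for $H^2_b(\Gamma;\ell^2(\Gamma))$ with the work of Monod and Shalom~\cite{MS}. The shortest later route known to us replaces bounded cohomology by acylindrical hyperbolicity, which passes to infinite normal subgroups and excludes products~\cite{Osin}. This route still requires suitable actions on hyperbolic spaces, and for (MCG) and (OUT) these come from substantial theorems~\cite{MM,BFu,BFe}. Arguing instead with the north--south dynamics of pseudo-Anosov or fully irreducible elements requires Thurston's theory, or train tracks and $\mathbb R$-trees~\cite{LL}.

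We prove the whole of Theorem~\ref{t:main} without any of these tools. The saving comes from asking less of the dynamics. Our spaces need not be compact, the attracting and repelling points may coincide, and a subgroup only has to contain a contracting \emph{sequence}. The powers of a Dehn twist are then good enough.

After a reduction to centralisers in Section~\ref{s:prelim}, we prove our criterion in Section~\ref{s:pinch}. We apply it to mapping class groups in Section~\ref{s:mcg}, using an inequality for intersection numbers, and to $\Out(F_n)$ in Section~\ref{s:out}, by counting letters in cyclic words. Section~\ref{s:boundary} covers (H), (END) and (N-P). There the required dynamical facts are classical, but we include their proofs. Lattices are the subject of Section~\ref{s:lat}. Section~\ref{s:final} concludes the proof and recovers the other principal examples of~\cite{KL2}. The Appendix lists the facts on which each case depends.

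\subsection*{Acknowledgement of sources}
Conjugating a fixed element by a contracting sequence is an old device from ping-pong arguments; for a closely related use in normal subgroups see Yang~\cite[Lemma~4.6]{Yang}. Our criterion is a variant of arguments about extremely proximal actions~\cite{Glasner}; compare~\cite{Flores} for recent results on mixed identities in that setting. The closest precedent for Section~\ref{s:out} is the work of Kapovich and Lustig~\cite{KaL} on the parabolic dynamics of simple Dehn twists on currents. The frequency coordinates and the statement of Lemma~\ref{l:limit} are taken from that theory. What we add is a twist that has no exceptional primitive classes, and its use in the criterion. Section~\ref{s:boundary} adapts standard arguments about convergence groups~\cite{Tukia,Karlsson} and rank one manifolds~\cite{Ballmann}. Zariski density was applied to presentability by products by de~la~Harpe and Kotschick~\cite[Section~5]{HK}, and Section~\ref{s:lat} iterates their idea.

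\section{Preliminaries}\label{s:prelim}

A subgroup $A\subset\Gamma$ is \emph{subnormal} if there is a series
\begin{equation}\label{eq:series}
\Gamma=\Gamma_0\trianglerighteq\Gamma_1\trianglerighteq\dots\trianglerighteq\Gamma_d=A .
\end{equation}
Subgroups are not assumed to be finitely generated. We say that $\Gamma$ has \emph{property}~(C) if every infinite subnormal subgroup has finite centraliser in $\Gamma$.

\begin{lem}\label{l:C}
If $\Gamma$ has property {\rm(C)}, then none of its infinite subnormal subgroups is presentable by a product.
\end{lem}
\begin{proof}
Let $H$ be subnormal, and suppose that $A,B\subset H$ are commuting infinite subgroups with $AB$ of finite index. Choose a finite index normal subgroup $K$ of $H$ inside $AB$. Since $A$ is normal in $AB$, we have $A\cap K\trianglelefteq K\trianglelefteq H$. So $A\cap K$ is an infinite subnormal subgroup of $\Gamma$ centralised by the infinite group $B$.
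\end{proof}

\section{Pinch points}\label{s:pinch}

Let $\Gamma$ act by homeomorphisms on a metrisable space $X$. A \emph{transversality relation} on $X$ is a $\Gamma$-invariant, symmetric, irreflexive relation $\tr$ such that the sets $U_p=\{x\mid x\tr p\}$ are open and any two of them intersect. The basic example is the relation $\neq$ on a space with at least three points.

\begin{defn}
A sequence $(g_k)$ in $\Gamma$ has \emph{type $(p,q)$} if
\[
x_k\to x\in U_q\ \Longrightarrow\ g_kx_k\to p
\qquad\text{and}\qquad
x_k\to x\in U_p\ \Longrightarrow\ g_k^{-1}x_k\to q .
\]
We call $p$ a \emph{pinch point} of a subgroup $A$ if $A$ contains a sequence of type $(p,p)$.
\end{defn}

\begin{lem}\label{l:conj}
If $(g_k)$ has type $(p,q)$ and $f\in\Gamma$ satisfies $fq\tr q$, then $(g_kfg_k^{-1})$ has type $(p,p)$.
\end{lem}
\begin{proof}
By invariance and symmetry, $f^{-1}q\tr q$ as well. If $x_k\to x\in U_p$, then $f^{\pm1}g_k^{-1}x_k\to f^{\pm1}q\in U_q$, and hence $g_kf^{\pm1}g_k^{-1}x_k\to p$.
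\end{proof}

\begin{prop}\label{p:crit}
Suppose that
\begin{itemize}
\item[\normalfont(a)] every point of $X$ is a pinch point of $\Gamma$, and
\item[\normalfont(b)] every infinite subgroup contains an element $f$ with $fp\tr p$ for some $p\in X$.
\end{itemize}
Then $\Gamma$ has property {\rm(C)}.
\end{prop}

For the relation $\neq$, condition (b) just says that the action has finite kernel.

\begin{proof}
Let $A$ be infinite and subnormal, with a series~\eqref{eq:series}.

First, if $f\in A$ and $fp\tr p$, then $p$ is a pinch point of $A$. Indeed, $\Gamma_0$ contains a sequence of type $(p,p)$ by~(a). If $(g_k)$ is such a sequence in $\Gamma_j$, then $(g_kfg_k^{-1})$ is one in $\Gamma_{j+1}$, by normality and Lemma~\ref{l:conj}. In particular, by~(b), $A$ has a pinch point.

Next, let $(g_k)$ be a sequence in $A$ of type $(p,p)$, and let $x\in U_p$. Then $g_kx\to p\in U_x$, so $g_kx\tr x$ for large $k$. By the first step $x$ is a pinch point of $A$ too. Since any two points are transverse to a common third, every point is a pinch point of $A$.

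Finally, let $b$ centralise $A$ and let $p\in X$. Choose $(g_k)$ in $A$ of type $(p,p)$, and choose $x\in U_p\cap U_{b^{-1}p}$. Both $x$ and $bx$ lie in $U_p$, so
\[
bp=\lim bg_kx=\lim g_kbx=p .
\]
Thus the centraliser of $A$ acts trivially, and it is finite by~(b).
\end{proof}

\section{Mapping class groups}\label{s:mcg}

Let $\Sigma$ be a closed oriented surface of genus $h\geq1$. By a \emph{curve} we mean an isotopy class of essential simple closed curves, and $i$ denotes the geometric intersection number. Fix a chain $E$ of $2h$ non-separating curves that cuts $\Sigma$ into a disc. Then $\|x\|=\sum_{e\in E}i(x,e)$ is positive for every curve $x$, and only finitely many mapping classes fix all members of $E$; see~\cite[Section~2.3]{FM}. The Dehn twist $T$ about a curve $c$ satisfies
\begin{equation}\label{eq:twist}
\bigl|\,i(T^kx,z)-|k|\,i(x,c)\,i(c,z)\,\bigr|\leq i(x,z)
\end{equation}
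for all curves $x,z$ and all $k\in\Z$; see~\cite[Proposition~3.4]{FM}.

\begin{prop}\label{p:mcg}
The mapping class group of $\Sigma$ has property {\rm(C)}.
\end{prop}
\begin{proof}
Let $X$ be the set of non-separating curves. Following Thurston, we give it the topology of projective convergence of the functions $i(x,\cdot)$. This is the topology defined by the countably many coordinates $x\mapsto i(x,z)/\|x\|$, where $z$ runs over all curves. It is invariant. It is metrisable because the coordinates separate points: if $x\neq y$, then $x$ itself or a curve disjoint from $x$ crosses $y$.

Put $x\tr y$ if $i(x,y)>0$. The sets $U_p$ are open. Given $p,q\in X$, some primitive class in $H_1(\Sigma;\Z)$ has non-zero algebraic intersection with both. Primitive classes are represented by non-separating curves, so $U_p\cap U_q\neq\emptyset$.

For (a), let $T$ be the twist about $c\in X$ and let $x_k\to x\in U_c$. Dividing~\eqref{eq:twist} by $k\|x_k\|$ gives
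\[
\frac{i(T^{\pm k}x_k,z)}{k\|x_k\|}\longrightarrow\frac{i(x,c)}{\|x\|}\cdot i(c,z)
\qquad\text{for every curve $z$.}
\]
As $i(x,c)>0$, this says that $T^{\pm k}x_k\to c$. So $(T^k)$ has type $(c,c)$.

For (b), suppose that a subgroup $A$ moves no point to a transverse one. Each $A$-orbit then consists of pairwise disjoint curves, and so is finite. Hence a finite index subgroup of $A$ fixes all members of $E$, and $A$ is finite.
\end{proof}

\section{Outer automorphism groups of free groups}\label{s:out}

Let $n\geq2$. An element of $F_n$ is \emph{primitive} if it belongs to a basis. Let $X$ be the set of primitive elements up to conjugation and inversion. In a basis $S$, a class $x\in X$ is written as a reduced cyclic word, of length $|x|_S$ say. For a non-empty reduced word $u$ in $S$, let $\varphi_{S,u}(x)$ be the proportion of the $|x|_S$ positions from which one can read $u$ or $u^{-1}$, going around the cyclic word more than once if necessary.

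We give $X$ the topology defined by the countably many functions $\varphi_{S,u}$, for \emph{all} $S$ and $u$. Automorphisms permute these functions, so $\Out(F_n)$ acts by homeomorphisms. If $c\in S$, then $\varphi_{S,c}$ takes the value $1$ only at $c$. Thus the functions separate points, and $X$ is metrisable.

Fix a basis $S$ and an element $c\in S$, and put $L=S^{\pm1}\setminus\{c^{\pm1}\}$. Every $x\in X\setminus\{c\}$ is a reduced cyclic word
\begin{equation}\label{eq:word}
y_1c^{m_1}y_2c^{m_2}\cdots y_rc^{m_r},\qquad y_j\in L,\quad m_j\in\Z,\quad r=r(x)\geq1,
\end{equation}
with indices read modulo $r$. We set $r(c)=0$.

\begin{lem}\label{l:limit}
If $r(x_k)/|x_k|_S\to0$, then $x_k\to c$.
\end{lem}
\begin{proof}
We may discard the terms equal to $c$. Fix a basis $S'$ and a reduced word $u$ in $S'$, and let $w$ be a conjugate of $c$ that is cyclically reduced in $S'$. Rewritten in $S'$, the word~\eqref{eq:word} is a product of $O(r)$ pieces, each a letter or a power of $w$. Cyclic reduction only removes letters from the ends of pieces. A subword of length $\ell$ of a power of $w$ contains $\ell\,\varphi_{S',u}(c)+O(1)$ occurrences of $u^{\pm1}$, and only $O(r)$ occurrences involve a single-letter piece or a junction of pieces. Therefore
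\[
\varphi_{S',u}(x)=\varphi_{S',u}(c)+O\bigl(r(x)/|x|_{S'}\bigr),
\]
with constants independent of $x$. Since $|x|_S=O(|x|_{S'})$, the lemma follows.
\end{proof}

\begin{lem}\label{l:turn}
In~\eqref{eq:word} we have $y_{j+1}\neq y_j^{-1}$ for some $j$.
\end{lem}
\begin{proof}
Otherwise the word lies in $\langle c,y_1\rangle$ and contains both $y_1$ and $y_1^{-1}$. A primitive element is primitive in every subgroup containing it, by the Kurosh subgroup theorem. But by a classical result of Nielsen~\cite{Nielsen}, see also~\cite{CMZ}, a cyclically reduced primitive word in a free group of rank two never contains a letter together with its inverse.
\end{proof}

\begin{prop}\label{p:out}
The group $\Out(F_n)$ has property {\rm(C)}.
\end{prop}
\begin{proof}
We apply Proposition~\ref{p:crit} to $X$ with the relation $\neq$.

For (a), take $c\in S$ as above. Choose an injective function $e\colon L\to\Z$, and define an automorphism $T$ by
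\[
T(c)=c,\qquad T(y)=c^{-e(y)}\,y\,c^{e(y^{-1})}\quad(y\in L).
\]
The formulae for $y$ and $y^{-1}$ are consistent. The effect of $T^k$ on~\eqref{eq:word} is to replace $m_j$ by
\[
m_j+k\bigl(e(y_j^{-1})-e(y_{j+1})\bigr).
\]
If $y_{j+1}=y_j^{-1}$, the exponent is unchanged. So the new word is again reduced, and $r(T^kx)=r(x)$. If $y_{j+1}\neq y_j^{-1}$, the new exponent has absolute value at least $|k|-|m_j|$.

Now let $x_k\to x\neq c$. By Lemma~\ref{l:turn} there is a word $u=yc^mz$ with $y,z\in L$, $z\neq y^{-1}$ and $\varphi_{S,u}(x)>0$. For $k>|m|$, each occurrence of $u^{\pm1}$ in $x_k$ contributes its own block of at least $k-|m|$ letters $c^{\pm1}$ to $T^{\pm k}x_k$. Hence
\[
\frac{r(T^{\pm k}x_k)}{|T^{\pm k}x_k|_S}
\leq\frac{|x_k|_S}{(k-|m|)\,\varphi_{S,u}(x_k)\,|x_k|_S}\longrightarrow0 .
\]
By Lemma~\ref{l:limit}, the sequence $(T^k)$ has type $(c,c)$.

For (b), let an automorphism $\alpha$ act trivially on $X$, and write $S=\{a_1,\dots,a_n\}$. Then $\alpha(a_i)=w_ia_i^{\pm1}w_i^{-1}$ for some $w_i$. Its axis in the Cayley tree has vertex set $w_i\langle a_i\rangle$. If two of these axes were at distance $\delta>0$, then $\alpha(a_ia_j)$ would have cyclic length $2+2\delta$. This is impossible, because $a_ia_j$ is primitive of length $2$. Finitely many pairwise intersecting subtrees of a tree have a common vertex $w$. So $\alpha(a_i)=wa_i^{\pm1}w^{-1}$ for all $i$, and the kernel of the action of $\Out(F_n)$ has at most $2^n$ elements.
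\end{proof}

\section{Ends, hyperbolic groups, and rank one manifolds}\label{s:boundary}

In this section the transversality relation is always $\neq$.

\subsection{Hyperbolic groups and groups with infinitely many ends}

Let $\Gamma$ be as in (H) or (END). Let $Y$ be a locally finite Cayley graph, with balls $B_r\subset\Gamma$ about~$1$. Let $\overline Y=Y\cup\partial Y$ be its Gromov compactification, respectively its end compactification. This is a compact metrisable space on which $\Gamma$ acts by homeomorphisms. The boundary $\partial Y$ is infinite, and each of its points is the limit of a geodesic ray from~$1$; see~\cite[Chapters~I.8 and~III.H.3]{BH}. For a fixed compatible metric on $\overline Y$ we have:
\begin{itemize}
\item[(V)] The diameter in $\overline Y$ of a geodesic segment avoiding $B_r$ tends to $0$ as $r\to\infty$, uniformly in the segment.
\end{itemize}
Indeed, in the first case two points of such a segment have Gromov product at least $r$ minus a constant. In the second they lie in the same component of $Y\setminus B_r$.

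\begin{prop}\label{p:ends}
The groups in {\rm(H)} and {\rm(END)} have property {\rm(C)}.
\end{prop}
\begin{proof}
Take $X=\partial Y$. We first show that if $g_k\to p\in X$ and $g_k^{-1}\to q$ in $\overline Y$, then $(g_k)$ has type $(p,q)$. By symmetry it suffices to prove that $g_kx_k\to p$ when $x_k\to x\neq q$. By approximation we may take the $x_k$ to be vertices. By (V), a geodesic from $g_k^{-1}$ to $x_k$ contains a vertex $z_k$ of bounded word length. Its translate by $g_k$ runs from $1$ through $g_kz_k$ to $g_kx_k$. The part beyond $g_kz_k$ eventually avoids any given ball, and so does a geodesic from $g_k$ to $g_kz_k$. Thus $g_kx_k\to p$ by~(V).

By compactness every infinite subgroup contains such a sequence, and so acts non-trivially on $X$. This is~(b). Likewise, for every $p\in X$ there is a sequence in $\Gamma$ of some type $(p,q)$. So (a) follows from Lemma~\ref{l:conj} once we know that $\Gamma$ fixes no point $q\in X$.

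Suppose that it fixes $q$. Let $\rho$ be a geodesic ray from $1$ to $q$, and let $D\subset\overline Y\setminus\{q\}$ be a closed neighbourhood of another boundary point. For $g\in\Gamma\cap D$ the ray $g\rho$ joins $D$ to $q$, so by (V) it meets a fixed ball $B_R$. Hence $g\in B_R\,\rho(t)^{-1}$ for an integer $t$ within $R$ of the word length of $g$. It follows that $D$ contains at most $C=(2R+1)|B_R|$ elements of each word length. By (V), $D$ contains a translate of every ball, so $|B_r|\leq C(2r+1)$ for all $r$. On the other hand, rays to $N$ distinct boundary points give $|B_r|\geq Nr-O(1)$. Taking $N>2C$ yields a contradiction.
\end{proof}

\subsection{Rank one manifolds}

Let $M=Y/\Gamma$ be as in (N-P), with universal cover $Y$ and sphere at infinity $\partial Y$. A geodesic has \emph{rank one} if it carries no non-zero perpendicular parallel Jacobi field. The unit vectors tangent to such geodesics form an open set $\mathcal R$, which is non-empty by assumption.

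For a unit speed geodesic $\sigma$ and $x\in\partial Y$, let $\theta(t,x)$ be the angle at $\sigma(t)$ between $\dot\sigma(t)$ and the ray to $x$. In a triangle with one vertex at infinity, the two other angles have sum at most $\pi$, with equality only if the triangle is flat~\cite[Chapter~II.9]{BH}. So $\theta(t,x)$ is non-decreasing in $t$. If it is constant with value in $(0,\pi)$, then $\sigma$ bounds a flat half-plane and does not have rank one.

\begin{lem}\label{l:rec}
Suppose that $\sigma$ has rank one and that $g_k\dot\sigma(t_k)\to\dot\sigma(0)$, where $g_k\in\Gamma$ and $t_k\to\infty$. Then $(g_k)$ has type $(p,q)=(\sigma(-\infty),\sigma(\infty))$ on $\partial Y$.
\end{lem}
\begin{proof}
Let $x\neq q$ and put $\theta_\infty=\lim_{t\to\infty}\theta(t,x)>0$. If $x'$ is an accumulation point of $(g_kx)$, continuity of angles gives $\theta(t,x')=\lim_k\theta(t_k+t,x)=\theta_\infty$ for all $t$. Since $\sigma$ has rank one, $\theta_\infty=\pi$.

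Now let $x_k\to x$. Monotonicity gives $\liminf_k\theta(t_k,x_k)\geq\theta(t,x)$ for every $t$, so $\theta(t_k,x_k)\to\pi$. Thus every accumulation point $x''$ of $(g_kx_k)$ satisfies $\theta(0,x'')=\pi$, which means that $g_kx_k\to p$.

Finally, let $y_k\to y\neq p$. If a subsequence of $(g_k^{-1}y_k)$ had a limit other than $q$, then the above would give $y_k\to p$ along this subsequence. So $g_k^{-1}y_k\to q$.
\end{proof}

\begin{prop}\label{p:np}
The groups in {\rm(N-P)} have property {\rm(C)}.
\end{prop}
\begin{proof}
The geodesic flow of $M$ preserves the Liouville measure, which is finite and has full support. By Poincar\'e recurrence, Lemma~\ref{l:rec} applies to a dense set of initial vectors in $\mathcal R$. As $\dim Y\geq2$, for any point of $\partial Y$ one of these geodesics has both ends different from that point. The corresponding sequence moves the point. So $\Gamma$ has no fixed point in $\partial Y$, and Lemma~\ref{l:conj} shows that $\sigma(-\infty)$ is a pinch point of $\Gamma$ for each of these geodesics $\sigma$.

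Let $X\subset\partial Y$ be the set of all pinch points of $\Gamma$. It is invariant and satisfies~(a). Its closure contains both ends of every rank one geodesic, so $X$ is infinite. An element that acts trivially on $X$ fixes all these ends. Since distinct geodesics with the same ends bound a flat strip~\cite[Theorem~II.2.13]{BH}, it preserves every rank one geodesic. As $\mathcal R$ is open, two such geodesics cross in a single point. The element fixes this point, and is trivial because $\Gamma$ acts freely on $Y$. This gives~(b).
\end{proof}

\section{Lattices}\label{s:lat}

Let $\Gamma$ be as in (LAT). Dividing the Lie group by its centre and its compact factors gives a product $G=G_1\times\dots\times G_s$ of connected non-compact simple Lie groups with trivial centre. The group $\Gamma$ maps with finite kernel onto a lattice in $G$. Irreducibility has its usual meaning: this lattice projects densely to every proper subproduct. We use Borel's density theorem~\cite{Borel}, which says that $G$ and any lattice in $G$ have the same Zariski closure in every finite-dimensional real representation of $G$.

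\begin{prop}\label{p:lat}
The groups in {\rm(LAT)} have property {\rm(C)}.
\end{prop}
\begin{proof}
Property (C) lifts from a quotient by a finite normal subgroup, so we may assume that $\Gamma\subset G$. Put $G'=G_2\times\dots\times G_s$. The discrete group $\Gamma\cap G'$ is normalised by the dense projection of $\Gamma$ to $G'$. It is therefore normal in the connected group $G'$, hence central, hence trivial. Thus $\Gamma$ embeds in $G_1$. We view $G_1$ as the identity component of the real algebraic group $\Aut(\mathfrak g_1)$, whose Lie algebra is the simple algebra $\mathfrak g_1$.

For $A\subset\Gamma$, let $\mathfrak l(A)\subset\mathfrak g_1$ be the Lie algebra of the Zariski closure of $A$. It is non-zero if $A$ is infinite. Borel's theorem gives $\mathfrak l(\Gamma)=\mathfrak g_1$. In a series~\eqref{eq:series} with $A$ infinite, each $\mathfrak l(\Gamma_{j+1})$ is a non-zero ideal of $\mathfrak l(\Gamma_j)$. So $\mathfrak l(A)=\mathfrak g_1$, and the Zariski closure of $A$ contains $G_1$. An element of $\Gamma$ that centralises $A$ then centralises $G_1$, and is trivial.
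\end{proof}

\section{Final remarks}\label{s:final}

\subsection{Conclusion of the proof}

By Propositions~\ref{p:mcg}, \ref{p:out}, \ref{p:ends}, \ref{p:np} and~\ref{p:lat}, the groups in all six classes have property~(C). Theorem~\ref{t:main} now follows from Lemma~\ref{l:C}.\qed

\subsection{Further examples}

Kotschick and L\"oh also show that $\Aut(F_n)$, Thompson's groups and certain solvable groups are not presentable by products. These groups lie outside Theorem~\ref{t:main}, but each takes only a few lines. The last two arguments are variants of those in~\cite{KL2}.

\begin{ex}
For $n\geq2$ the group $\Aut(F_n)$ acts on the space of ends of $F_n$, extending the action of $F_n$. By the proof of Proposition~\ref{p:ends}, every end is a pinch point, and the torsion-free group $F_n$ acts faithfully. If $\alpha$ acts trivially, then $\alpha(g)$ and $g$ act in the same way for every $g\in F_n$, so $\alpha$ is the identity. By Proposition~\ref{p:crit}, $\Aut(F_n)$ has property~(C).
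\end{ex}

\begin{ex}
In each of Thompson's groups $F$, $T$ and $V$, the commutator subgroup $D$ is infinite and simple, and lies in every non-trivial normal subgroup~\cite{CFP}. The centraliser of $D$ is normal and does not contain $D$, so it is trivial. If $D\subset H$ and $1\neq A\trianglelefteq H$, then $1\neq[A,D]\subset A\cap D\trianglelefteq D$, whence $D\subset A$. By induction every non-trivial subnormal subgroup contains $D$, and (C) holds.
\end{ex}

\begin{ex}
Consider $\Z^n\rtimes\Z$, where no non-trivial element of $\Z$ fixes a non-zero vector. The centraliser of an element outside $\Z^n$ meets $\Z^n$ trivially, and so is cyclic. Suppose that $A$ and $B$ are commuting infinite subgroups with $AB$ of finite index. One of them, say $A$, contains an element outside $\Z^n$. Then $B$ is generated by an element $b\notin\Z^n$. Now $AB$ centralises $b$ and so meets $\Z^n$ trivially, a contradiction.
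\end{ex}

\section*{Appendix: Overview of the proof}

For each class, the table records the space used, the source of the contracting sequences, and the main classical facts quoted.

\medskip
\begin{center}
{\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|lll}
class & space & sequences & facts quoted\\ \hline
(MCG) & non-separating curves & powers of a twist & inequality~\eqref{eq:twist}, Alexander method\\
(OUT) & primitive classes & powers of a twist & signs in primitive words of $F_2$\\
(H), (END) & boundary & compactness & construction of the boundary\\
(N-P) & subset of $\partial Y$ & recurrence & flat triangles and strips\\
(LAT) & --- & --- & Borel density
\end{tabular}}
\end{center}

\end{document}
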